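\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\eps{{\varepsilon}}
\def\d{{\partial}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential instability of the scattering operator]{Exponential
instability of the scattering operator for defocusing Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

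\begin{abstract}
We prove that the scattering operator of the defocusing nonlinear
Schr\"odinger equation, which is real analytic, is exponentially unstable at
large data. This holds in space dimension $2$, $3$ and $4$, for every odd power
which is not energy-supercritical. We construct incoming states of size at most
$R$ for which a perturbation of size $\exp(-R^\theta)$, $\theta>0$, deflects a
fixed proportion of the mass. In the energy-subcritical case, the Lipschitz
constant of the scattering operator on the ball of radius $R$ therefore lies
between two exponentials of powers of $R$. We derive consequences for the Taylor
series of this operator, and for the conserved quantities which it generates.
\end{abstract}
\keywords{Schr\"odinger equation; scattering operator; instability; geometric
optics; integrability}
\maketitle

\section{Introduction}

Solutions to defocusing dispersive equations on $\R^n$ often have the simplest
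possible large time behavior: they become free. For analytic nonlinearities,
more is true. Following a question of Reed \cite{Reed}, Carles and Gallagher
\cite{CG} showed for a large class of equations that the wave and scattering
operators are real analytic at every point. The flow is then conjugate to a
linear one, and has infinitely many commuting first integrals (see also
\cite{BZ}). The constants in these results are obtained by splitting the time
axis into intervals where a Strichartz norm is small, and a fixed factor is lost
on each interval. They are therefore exponentially large at best. One may ask
whether this is a defect of the method, or whether the outcome of a collision
can really be exponentially sensitive to the incoming state, even though the
interaction is repulsive and nothing is trapped. In this paper, we show that the
latter is the case.
\smallbreak

We consider
\begin{equation}\label{eq:NLS}
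i\d_tu+\frac12\Delta u=|u|^{p-1}u,\quad (t,x)\in\R\times\R^n,
\end{equation}
where $p=2\sigma+1\ge3$ is an odd integer, and
\begin{equation}\label{eq:np}
n=2,\qquad\text{or}\quad n=3,\ p\in\{3,5\},\qquad\text{or}\quad n=4,\ p=3.
\end{equation}
Let us recall the known facts which we shall use. Set $U(t)=e^{i\frac
t2\Delta}$ and
\[
\Sigma=\{f\in H^1(\R^n),\ |x|f\in L^2(\R^n)\},\qquad
\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|_{L^2}.
\]
Every datum in $\Sigma$ generates a global solution $u\in C(\R;\Sigma)$, the
limits $u_\pm=\lim_{t\to\pm\infty}U(-t)u(t)$ exist in $\Sigma$, and the wave
operators $W_\pm:u_\pm\mapsto u(0)$ are bijections of $\Sigma$; see
\cite{GV,CKSTT08,RV} and \cite[\S3.1]{CG}. The scattering operator
$S=W_+^{-1}W_-$ is real analytic on $\Sigma$ \cite[Theorem~1.1]{CG}. By
conservation of mass and energy,
\begin{equation}\label{eq:cons}
\|Su_-\|_{L^2}=\|u_-\|_{L^2},\qquad\|\nabla Su_-\|_{L^2}=\|\nabla u_-\|_{L^2}.
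\end{equation}
Our main result covers all the multidimensional cases of that theorem.

\begin{theorem}\label{theo:main}
Assume \eqref{eq:np}. There exists $c>0$ such that for every sufficiently large
$R$, one can find $u_-$ and $\tilde u_-$ in the ball of radius $R$ of $\Sigma$,
whose Fourier transforms are smooth and supported in $\{|\xi|\le R\}$, with
\[
\|\tilde u_--u_-\|_\Sigma\le\exp\big(-R^{1/400}\big),\qquad
\|S\tilde u_--Su_-\|_{L^2}\ge c\|u_-\|_{L^2}\ge1 .
\]
In addition, as $R\to\infty$,
\begin{equation}\label{eq:deflect}
\|\d_2Su_-\|_{L^2}=o\big(\|\nabla u_-\|_{L^2}\big),\qquad
\|\d_2S\tilde u_-\|_{L^2}\ge c\|\nabla u_-\|_{L^2}.
\end{equation}
\end{theorem}

The state $u_-$ consists of two beams which collide head on along the first axis
and pass through each other. After an exponentially small perturbation, a fixed
proportion of their mass and of their energy is emitted sideways.

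Up to the value of the exponent, this is the worst possible behavior, at least
in the energy-subcritical case. Denote by $\Lip(R)$ the Lipschitz constant of
$S$, from the ball of radius $R$ of $\Sigma$ to $L^2(\R^n)$.

\begin{theorem}\label{theo:lip}
Let $n=2$, or $n=p=3$. There exists $C$ such that for $R$ sufficiently large,
\[
\exp\big(R^{1/400}\big)\le\Lip(R)\le\exp\big(R^{C}\big).
\]
\end{theorem}

The upper bound follows from standard estimates. To our knowledge, no
superpolynomial lower bound was known.
\smallbreak

Instabilities of \eqref{eq:NLS} on short time intervals were established by
Christ, Colliander and Tao \cite{CCT}, Carles \cite{Carles} and Thomann
\cite{Thomann}. They rely on the decoherence of phases, which amplifies a
perturbation by a power of the large parameter. Lebeau \cite{Lebeau} obtained
an instability beyond all orders for energy-supercritical wave equations. The
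mechanism which we use is the resonance of four waves whose wave vectors form a
square. On the torus, where the waves never separate, such resonances drive the
energy cascades of \cite{CKSTT10,Chen}; see also \cite{FW} for a numerical
consequence of exponential instability in that setting. For general hyperbolic
systems, Lu and Texier \cite{LT} showed that resonances can amplify
perturbations whose size is an arbitrary power of the wavelength. Our
configuration, with two counterpropagating pumps, is known in nonlinear optics
as the mirrorless oscillator of Yariv and Pepper \cite{YP}.

To turn this mechanism into a statement on $S$, we must follow two exact
solutions from $t=-\infty$ to $t=+\infty$. The pseudo-conformal transform
reduces the past to a bounded time interval, where multiphase geometric optics
applies, as in \cite{CDS}. In Section~\ref{sec:res}, we determine the exact
growth rate for the resulting amplitude equations. The usual remainder of
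geometric optics is far larger than our perturbation, so in
Section~\ref{sec:wkb} we make it exponentially small. The idea of compensating a
crude Gronwall lemma by a very accurate approximate solution is borrowed from
\cite{Grenier,Thomann}. Some time after the collision, the beams focus, and we
no longer have a description of the solutions. In Section~\ref{sec:scatt}, a
monotonicity formula of Lin--Strauss type \cite{LS} shows that this last stage
can neither undo the deflection nor create one. Consequences are discussed in
Section~\ref{sec:cons}.

\subsubsection*{Notation}
The Fourier transform is unitary on $L^2$, and $\langle
y\rangle=(1+|y|^2)^{1/2}$. The constants $c$, $C$, and those implied by
$\lesssim$, $\sim$ and $\O$, never depend on the large parameter $L$ introduced
below; $o(\cdot)$ refers to $L\to\infty$. We write $F(z)=z^{\sigma+1}\bar
z^\sigma$, and $F'(z)$ is its $\R$-linear differential. A function $f$ is called
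Gevrey if $|\d^\alpha f|\le C^{|\alpha|+1}|\alpha|!^2$ for all $\alpha$.

\section{The resonant system}\label{sec:res}

\subsection{Setting of the problem}

Let $L$ be a large integer, and set
\[
T=L^4,\qquad\eps=T^{-60},\qquad\mu=T^{\frac1\sigma-\frac n2}.
\]
For $t<0$, we change the unknown as follows:
\begin{equation}\label{eq:pc}
u(t,x)=\mu s^{n/2}e^{-is|x|^2/2}v(\tau,y),\qquad s=T+\tau=-\frac1t,\quad
y=\sqrt\eps\,sx.
\end{equation}
Then \eqref{eq:NLS} is equivalent to
\begin{equation}\label{eq:v}
i\d_\tau v+\frac\eps2\Delta v=g(\tau)F(v),\qquad g(\tau)=\Big(1+\frac\tau
T\Big)^{n\sigma-2},
\end{equation}
and $t=-\infty$ corresponds to $\tau=-T$. We only consider $\tau\in[-T,2L]$.
Since $n\sigma\ge2$, $g$ is a polynomial, with $0\le g\le2$. Moreover $g\le1$ for
$\tau\le0$, and $g=1+\O(L^{-3})$ for $|\tau|\le2L$.

A \emph{profile} is a trigonometric polynomial
$V=\sum_{k\in\Z^2}V_k(\tau,y)e^{ik\cdot\vartheta}$. Its \emph{even} and
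\emph{odd} parts $V^e$, $V^o$ collect the modes with $k_2$ even and $k_2$ odd,
respectively. We set
\[
V^\eps(\tau,y)=e^{-i\tau/(2\eps)}V\Big(\tau,y,\frac{y_1}\eps,\frac{y_2}\eps\Big).
\]
This function solves \eqref{eq:v} up to the remainder $\cR(V)^\eps$, where
\begin{gather*}
\cR(V)=\frac1\eps\cD V+\cT V+\frac\eps2\Delta_yV-gF(V),\\
(\cD V)_k=\frac{1-|k|^2}2V_k,\qquad(\cT V)_k=i(\d_\tau+k_1\d_1+k_2\d_2)V_k.
\end{gather*}
Let $\Pi$ be the projector onto the four modes $k=\pm e_1,\pm e_2$, which span
the kernel of $\cD$. At leading order, we find the resonant system
\begin{equation}\label{eq:res}
\cT A=g\,\Pi F(A),\qquad A=\Pi A.
\end{equation}
It is a semilinear hyperbolic system with propagation speed one. For $H=\Pi H$,
we write $\|H(\tau)\|_\infty=\max_{|k|=1}\|H_k(\tau)\|_{L^\infty(\R^n)}$.

\subsection{Two colliding beams}

Introduce the constants
\[
\gamma=\sigma\binom{2\sigma}\sigma,\qquad\lambda=\frac\gamma2,\qquad
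d=\frac{2\pi}{3\sqrt3\,\gamma}.
\]
Taking a product of one-dimensional Gevrey cut-off functions, we fix $\chi$ with
$0\le\chi\le1$, $|\d^\alpha\chi|\le(CT)^{|\alpha|}|\alpha|!^2$, and
\begin{align*}
&\operatorname{supp}\chi\subset\{|y_1|\le L,\ |y_2|\le d,\ |y_j|\le2\text{ for
}j\ge3\},\\
&\chi=1\text{ on }\{|y_1|\le L-1,\ |y_2|\le d-T^{-1},\ |y_j|\le1\text{ for
}j\ge3\}.
\end{align*}
If $A=a_+e^{i\vartheta_1}+a_-e^{-i\vartheta_1}$, the binomial formula gives
\begin{equation}\label{eq:omega}
F(A)_{\pm e_1}=\omega(|a_\pm|^2,|a_\mp|^2)\,a_\pm,
\end{equation}
for some real polynomial $\omega$. Hence \eqref{eq:res} has the solution
$A^0=a_+e^{i\vartheta_1}+a_-e^{-i\vartheta_1}$, where
\begin{equation}\label{eq:a}
a_\pm=\chi(y\mp\tau e_1)e^{-i\varphi_\pm},\qquad
(\d_\tau\pm\d_1)\varphi_\pm=g\omega_\pm,\qquad\varphi_\pm|_{\tau=0}=0,
\end{equation}
and $\omega_\pm=\omega\big(\chi(y\mp\tau e_1)^2,\chi(y\pm\tau e_1)^2\big)$. The
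two beams overlap only when $|\tau|\le L$.

The linearized operator $\cL_0=\cT-g\Pi F'(A^0)$, acting on the range of $\Pi$,
preserves parity. For an odd profile
$B=b_+e^{i\vartheta_2}+b_-e^{-i\vartheta_2}$,
\begin{equation}\label{eq:odd}
(\cL_0B)_{\pm e_2}=i(\d_\tau\pm\d_2)b_\pm-g\nu b_\pm-g\kappa\bar b_\mp.
\end{equation}
Here $\nu$ is the mean in $\vartheta$ of $(\sigma+1)|A^0|^{2\sigma}$, which is
real and depends only on $|a_+|$ and $|a_-|$, and
\[
\kappa=\sigma a_+a_-\sum_{l=0}^{\sigma-1}\binom{\sigma+1}{l+1}\binom{\sigma-1}l
|a_+|^{2(\sigma-1-l)}|a_-|^{2l}.
\]
By Vandermonde's identity, $\kappa=\gamma a_+a_-$ where $|a_+|=|a_-|=1$, and
\begin{equation}\label{eq:kappa}
|\kappa|\le\gamma\,{\mathbf1}_{|\tau|\le L}\,{\mathbf1}_{|y_2|\le d}.
\end{equation}
The model for \eqref{eq:odd} is therefore
\begin{equation}\label{eq:model}
(\d_\tau\pm\d_2)\Phi_\pm=\gamma\,{\mathbf1}_{|y_2|\le d}\,\Phi_\mp.
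\end{equation}
Define a Lipschitz function on $\R$ by
\[
f(r)=\begin{cases}0&\text{if }r\le-d,\\
\sin\big(\frac{\sqrt3}2\gamma(r+d)\big)&\text{if }|r|\le d,\\
f(d)e^{-\lambda(r-d)}&\text{if }r\ge d.\end{cases}
\]
For $|r|\le d$, the argument $X$ of the sine runs over $[0,2\pi/3]$, and
\[
\lambda f(r)+f'(r)=\gamma\sin(X+\pi/3)=\gamma\sin(2\pi/3-X)=\gamma f(-r).
\]
Thus $\Phi_\pm=e^{\lambda\tau}f(\pm y_2)$ solves \eqref{eq:model}. This is the
growing mode. Note that $f>0$ on $]-d,d]$, and that $f(r)>f(-r)$ for $0<r\le d$.
The next lemma shows in particular that nothing grows faster.

\begin{lemma}\label{lem:prop}
Let $P(\tau,\tau')$ be the propagator of the equation $\cL_0H=0$. For the norm
$\|\cdot\|_\infty$, it is bounded by:
\begin{enumerate}
\item $C\langle\tau-\tau'\rangle$ on even profiles;
\item $\exp\big|\gamma\int_{\tau'}^\tau g\,{\mathbf1}_{[-L,L]}\big|$ on odd
profiles;
\item $Ce^{\lambda(\tau-\tau')}$ on odd profiles, if $\tau'\le\tau\le0$.
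\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, the coefficients $h_\pm=H_{\pm e_1}$ solve
\[
i(\d_\tau\pm\d_1)h_\pm=g\omega_\pm h_\pm+\ell_\pm a_\pm,
\]
where $\ell_\pm$ are linear combinations of $\RE(\bar a_+h_+)$ and $\RE(\bar
a_-h_-)$, with bounded real coefficients. Therefore
$(\d_\tau\pm\d_1)\RE(\bar a_\pm h_\pm)=0$. We infer
$|\ell_\pm|\lesssim\|H(\tau')\|_\infty$, and (1) follows.

Since $\nu$ is real, \eqref{eq:odd} shows that along its characteristics,
$|b_\pm|$ varies at a rate at most $g|\kappa||b_\mp|$. In view of
\eqref{eq:kappa}, this yields (2). It also shows that for $\tau\le0$, the pair
$(|b_+|,|b_-|)$ is a subsolution of \eqref{eq:model}. Let
\[
h(r)=\frac{\cos(\gamma r-\pi/4)}{\cos(\gamma d+\pi/4)}\quad\text{for }|r|\le d,
\]
extended continuously by constants. The denominator is not zero, $h=1$ on
$]-\infty,-d]$, and $h'(r)=\gamma h(-r)$ on $[-d,d]$. Since $f(r)\ge c(r+d)$ on
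$[-d,d]$, there exists $C_0$ such that $C_0f+h\ge1$ on $]-\infty,d]$. The
functions
\[
\Phi_\pm=C_0e^{\lambda(\tau-\tau')}f(\pm y_2)+h(\pm y_2)
\]
solve \eqref{eq:model}. In that system, the restrictions of $\Phi_\pm$ to $\{\pm
y_2\le d\}$ satisfy closed integral equations along characteristics, with
nonnegative kernels. If $\|B(\tau')\|_\infty\le1$, Gronwall's lemma applied to
the positive parts of $|b_\pm|-\Phi_\pm$ thus gives $|b_\pm|\le\Phi_\pm$ on
$\{\pm y_2\le d\}$. On $\{\pm y_2>d\}$, $|b_\pm|$ is constant along
characteristics. This proves (3).
\end{proof}

\subsection{The perturbed solution}

Let $\delta>0$ be a small constant. The constants in this subsection do not
depend on $\delta$, and $L$ is large in terms of $\delta$. Choose a compactly
supported Gevrey function $f_\delta$, which vanishes on $]-\infty,-d]$, with
$\|f_\delta-f\|_{L^\infty}\le\delta$. Let $\psi(y)=\psi_0(y_1/L,y_3,\dots,y_n)$,
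where $\psi_0\ne0$ is a fixed Gevrey function with $0\le\psi_0\le1$, such that
$\psi$ is supported in
\[
\Omega=\{y\in\R^n,\ |y_1|\le L/8,\ |y_j|\le1\text{ for }j\ge3\}.
\]
Denote by $\omega_0$ and $\nu_0$ the values of $\omega_\pm$ and $\nu$ when
$|a_+|=|a_-|=1$, and define an odd profile $B^*$ by
\[
b^*_\pm=\psi(y)\,e^{-i\pi/4}e^{(\lambda-i\omega_0)\tau}e^{\mp
i(\nu_0-\omega_0)y_2}f(\pm y_2).
\]
We insert the perturbation at time $\tau_1=-3L/4$. Let $B_1$ be the profile
$e^{-\lambda\tau_1}B^*(\tau_1)$, with $f$ replaced by $f_\delta$. For
$\zeta\ge0$, let $A^\zeta$ solve \eqref{eq:res} with
\[
A^\zeta(\tau_1)=A^0(\tau_1)+\zeta B_1.
\]
As long as it is bounded, $A^\zeta$ is smooth in $(\tau,y,\zeta)$, and it is
supported in the cone
\begin{equation}\label{eq:cone}
|y|\le2L+|\tau-\tau_1|.
\end{equation}
The two solutions of Theorem~\ref{theo:main} will correspond to $\zeta=0$ and to
$\zeta=\zeta_*:=\delta e^{\lambda\tau_1}$. We consider three \emph{regimes}, each
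consisting of an interval and a weight:
\begin{align*}
&\text{(a)}&I&=[\tau_1,0],&\beta(\tau)&=\delta e^{\lambda\tau};\\
&\text{(b)}&I&=[-T,\tau_1],&\beta(\tau)&=T^{-4}e^{-\gamma\max(\tau+L,0)};\\
&\text{(c)}&I&=[\tau_1,2L],&\beta(\tau)&=T^{-4}e^{2\gamma(\tau-2L)}.
\end{align*}
In each regime, $\beta\le\delta$, and $\beta$ is nondecreasing as $\tau$ moves
away from $\tau_1$. By Lemma~\ref{lem:prop}, for $\tau'$ between $\tau_1$ and
$\tau$,
\begin{equation}\label{eq:Pbeta}
\|P(\tau,\tau')\|\lesssim\beta(\tau)/\beta(\tau')\quad\text{on odd profiles.}
\end{equation}
Set $\cJ(\tau)=\big|\int_{\tau_1}^\tau\langle\tau-\tau'\rangle
\beta(\tau')d\tau'\big|$. We have $\cJ\lesssim\beta$ in regime (a), and
$\cJ\lesssim T^{-2}$ in the other two, so in all cases
\begin{equation}\label{eq:J}
\sup_I\cJ+\int_I(\beta+\cJ)\,d\tau\lesssim\delta.
\end{equation}

\begin{lemma}\label{lem:nl}
Let $\delta$ be sufficiently small. In each regime, and for
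$0\le\zeta\le\beta(\tau_1)$, the solution $A=A^\zeta$ exists on $I$, and
\begin{equation}\label{eq:nl}
\|A-A^0\|_\infty\lesssim\beta,\qquad\|A-A^0-\zeta
P(\tau,\tau_1)B_1\|_\infty\lesssim\delta\beta.
\end{equation}
Moreover, let $\cL=\cT-g\Pi F'(A)$ and
$\|H\|_\beta=\|H^e\|_\infty+\beta^{-1}\|H^o\|_\infty$. For every smooth $H=\Pi H$
with compact support,
\begin{equation}\label{eq:lin}
\sup_I\|H\|_\beta\lesssim T^3\Big(\|H(\tau_1)\|_\beta+\sup_I\|\cL H\|_\beta\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Pbeta}, $\|\zeta P(\tau,\tau_1)B_1\|_\infty\le C_1\beta$. As long as
$\|A-A^0\|_\infty\le2C_1\beta$, Taylor's formula gives
$\cL_0(A-A^0)=\O(\beta^2)$. In Duhamel's formula, this source term contributes
$\O(\beta\cJ)$ to the even part, and $\O(\beta\int_I\beta)$ to the odd part. Both
are $\O(\delta\beta)$ by \eqref{eq:J}. A continuity argument yields the existence
of $A$, and \eqref{eq:nl}.

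For \eqref{eq:lin}, write $X=\|H^e\|_\infty$, $Y=\beta^{-1}\|H^o\|_\infty$,
$Z=\sup_I(X+Y)$, and let $D$ be the quantity in parentheses. By \eqref{eq:nl},
$\cL_0H=\cL H+\O(\beta X+\beta^2Y)$. Lemma~\ref{lem:prop}~(1) gives
\[
X\lesssim T^2D+Z\cJ.
\]
Then \eqref{eq:Pbeta} and \eqref{eq:J} give
\[
Y\lesssim TD+\int_I(X+\beta Y)\,d\tau\lesssim T^3D+\delta Z.
\]
Hence $Z\lesssim T^3D+\delta Z$, and the last term can be absorbed.
\end{proof}

We now measure the outgoing momentum in the directions $j=1,2$ by
\[
\cM_j(A(\tau))=\sum_{|k|=1}k_j\int_{\R^n}\frac{y_j}{\langle
y_j\rangle}|A_k(\tau,y)|^2dy.
\]

\begin{lemma}\label{lem:flux}
We have $\cM_1(A^0(2L))=(2-o(1))\|\chi\|_{L^2}^2$. If $\delta$ is sufficiently
small, then $\cM_2(A^{\zeta_*}(0))\ge c\,\delta^2L$.
\end{lemma}

\begin{proof}
The first point holds because $a_\pm(2L)$ is supported in $\{\pm y_1\ge L\}$.

Let $\tau\in[\tau_1,0]$ and $y\in\Omega$, with $|y_2|\le d-T^{-1}$. Since
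$|y_1|+|\tau|\le L-1$, both beams have modulus one on the characteristics of
\eqref{eq:a} which join $(\tau,y)$ to time $0$. Therefore
\[
g\nu=\nu_0+\O(L^{-2}),\qquad g\kappa=\gamma e^{-2i\omega_0\tau}+\O(L^{-2}).
\]
If $g\nu$ and $g\kappa$ are replaced in \eqref{eq:odd} by
$\nu_0{\mathbf1}_{|y_2|\le d}$ and $\gamma
e^{-2i\omega_0\tau}{\mathbf1}_{|y_2|\le d}$, then $B^*$ is an exact solution, by
the equation for $f$. Thus $\cL_0B^*$ is supported in $\{|y_2|\le d\}$. It is
$\O(L^{-2}e^{\lambda\tau})$, except on two layers of width $T^{-1}$, where it is
$\O(e^{\lambda\tau})$. The characteristics cross these layers with speed one, so
the solution to $\cT E=\cL_0B^*$, $E(\tau_1)=0$, is $\O(L^{-2}e^{\lambda\tau})$.
Consequently, $\cL_0(B^*-E)=g\Pi F'(A^0)E=\O(L^{-2}e^{\lambda\tau})$, and
Lemma~\ref{lem:prop}~(3) gives
\[
\|e^{\lambda\tau_1}P(0,\tau_1)B_1-B^*(0)\|_\infty\lesssim\delta+L^{-1}
\lesssim\delta.
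\]
Write $A=A^{\zeta_*}$. Together with \eqref{eq:nl} in regime (a), this yields
\begin{equation}\label{eq:Ao}
A^o(0)=\delta B^*(0)+\O(\delta^2).
\end{equation}

We also need information on supports. Each monomial of $F(A)_{\pm e_2}$ contains
one of the coefficients $A_{e_2}$, $A_{-e_2}$ or its conjugate, and these are
transported in the direction $y_2$ only. Hence $A^o$ vanishes outside $\Omega$.
For the same reason, $A^e$ vanishes for $|y_2|\ge d$. In that region, the
analogue of \eqref{eq:omega} shows that $|A_{\pm e_2}|$ is constant along its
characteristics. Thus $A_{\pm e_2}(0)=0$ for $\pm y_2\le-d$, and the region
$\{|y_2|\ge d\}$ gives a nonnegative contribution to $\cM_2$. By \eqref{eq:Ao},
\[
\cM_2(A(0))\ge\delta^2L\|\psi_0\|_{L^2}^2\int_{-d}^d\frac r{\langle
r\rangle}\big(f(r)^2-f(-r)^2\big)dr-C\delta^3L.
\]
The integral is positive, which concludes the proof.
\end{proof}

From now on, $\delta$ is fixed, and the constants may depend on it.

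\section{Geometric optics with an exponentially small remainder}\label{sec:wkb}

The point of \eqref{eq:lin} is that its constant is polynomial in $T$, all the
exponential growth being carried by the weight. This allows us to correct
$A^\zeta$ a large number of times.

\subsection{Gevrey estimates}

Fix one of the three regimes. We write $\zeta=z\beta(\tau_1)$, and view profiles,
in particular $A=A^\zeta$, as functions of $(\tau,y,z)\in
I\times\R^n\times[0,1]$. Let $\beta_k=1$ if $k_2$ is even, and
$\beta_k=\beta(\tau)$ if $k_2$ is odd. Define
\begin{gather*}
|V|_0=\sum_{k\in\Z^2}(1+|k|)^3\sup_{\tau,y,z}\frac{|V_k|}{\beta_k},\qquad
|V|_q=\max_{j+|\alpha|=q}4^{-j}|\d_\tau^j\d_{y,z}^\alpha V|_0,\\
\|V\|_{\rho,Q}=\sum_{q=0}^Q\frac{\rho^q}{q!^2}|V|_q,\qquad
[V]_{\rho,Q}=\|V\|_{\rho,Q}-|V|_0,\qquad\|V\|_\rho=\|V\|_{\rho,\infty}.
\end{gather*}
For data at time $\tau_1$, we use the same notation, without time derivatives.
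These norms are invariant under conjugation. Since
$\beta_k\beta_l\le\beta_{k+l}$, Leibniz' rule gives $|VV'|_q\le\sum_r\binom
qr|V|_r|V'|_{q-r}$, so $\|\cdot\|_{\rho,Q}$ is an algebra norm. If $\d$ stands
for any first order derivative in $(\tau,y,z)$, we have
\begin{gather}
[V]_{\rho,Q+1}\le\rho\sum_\d\|\d V\|_{\rho,Q},\label{eq:gain}\\
\|\d V\|_{\rho'}\lesssim(\rho-\rho')^{-2}\|V\|_\rho,\qquad0<\rho'<\rho\le1.
\label{eq:loss}
\end{gather}
The second inequality follows from $(q+1)^2r^q\lesssim(1-r)^{-2}$, $0<r<1$.

For $G=\Pi G$, denote by $\cL^{-1}G$ the solution to $\cL H=G$ with
$H(\tau_1)=0$.

\begin{lemma}\label{lem:gevrey}
For $0<\rho\le\bar\rho:=T^{-10}$, we have $\|A\|_\rho\lesssim1$ and
$\|\cL^{-1}G\|_\rho\lesssim T^3\|G\|_\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:nl}, $|A|_0\lesssim1$. We first show that if $[A]_{\rho,Q}\le
T^{-4}$, then for $H=\Pi H$ and $G=\cL H$,
\begin{equation}\label{eq:linQ}
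\|H\|_{\rho,Q}\lesssim T^3\big(\|H(\tau_1)\|_{\rho,Q}+\|G\|_{\rho,Q}\big),
\end{equation}
uniformly in $Q$. The coefficients of $F'(A)$ are polynomials in $A$ and $\bar
A$, so their seminorms $[\cdot]_{\rho,Q}$ are $\O(T^{-4})$. Let $|H|_q'$ be
defined like $|H|_q$, with $j=0$ only. We commute $\d_{y,z}^\alpha$ with $\cL$,
apply \eqref{eq:lin}, and sum:
\[
\sum_{q\le Q}\frac{\rho^q}{q!^2}|H|_q'\lesssim
T^3\big(\|H(\tau_1)\|_{\rho,Q}+\|G\|_{\rho,Q}+T^{-4}\|H\|_{\rho,Q}\big).
\]
For $j\ge1$ and $j+|\alpha|=q$, the equation $\cT H=G+g\Pi F'(A)H$ gives
\[
4^{-j}|\d_\tau^j\d_{y,z}^\alpha H|_0\le\frac12|H|_q+\frac14|G+g\Pi
F'(A)H|_{q-1}.
\]
Hence $|H|_q\le|H|_q'+|G+g\Pi F'(A)H|_{q-1}$. After summation, the last term
contributes $\O(\rho\|G\|_{\rho,Q}+\rho\|H\|_{\rho,Q})$. Absorbing the terms in
$\|H\|_{\rho,Q}$, we obtain \eqref{eq:linQ}.

We now estimate the data. We have $\|\chi\|_\rho\lesssim1$ and
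$\|\d\chi\|_\rho\lesssim T$. By \eqref{eq:a},
$\|\d\varphi_\pm(\tau_1)\|_\rho\lesssim LT$. Using \eqref{eq:gain}, we get
$\|e^{-i\varphi_\pm(\tau_1)}\|_{\rho,Q}\le2$ by induction on $Q$. The
perturbation $z\beta(\tau_1)B_1$ is odd, so its norm and those of its first
derivatives are $\O(1)$. Therefore $\|\d_{y,z}A(\tau_1)\|_\rho\lesssim T^2$.

Finally, we prove $[A]_{\rho,Q}\le T^{-4}$ by induction, the case $Q=0$ being
trivial. Since $\cL\d_{y,z}A=0$, \eqref{eq:linQ} gives
$\|\d_{y,z}A\|_{\rho,Q}\lesssim T^5$. The same bound holds for $\d_\tau A$, by
\eqref{eq:res}. Then \eqref{eq:gain} yields $[A]_{\rho,Q+1}\le C\rho T^5\le
T^{-4}$. We conclude by letting $Q\to\infty$.
\end{proof}

\subsection{The approximate solution}

Let $\Pi^\perp=1-\Pi$. On the range of $\Pi^\perp$, $\cD$ is invertible, and
the symbol of $\cD^{-1}$ is $\O(\langle k\rangle^{-2})$. Starting from
\[
V^{(0)}=A+\eps g\,\cD^{-1}\Pi^\perp F(A),
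\]
we define $\cR_j=\cR(V^{(j)})$ and $V^{(j+1)}=V^{(j)}+H_j+K_j$, where
\[
H_j=-\cL^{-1}\Pi\cR_j,\qquad
K_j=-\eps\cD^{-1}\Pi^\perp\big(\cR_j-gF'(A)H_j\big).
\]
We stop after $m=T^2$ steps, and set $V=V^{(m)}$. For a given $\zeta$, this
construction does not refer to any regime. It produces a smooth profile,
supported in the cone \eqref{eq:cone}, on any interval containing $\tau_1$ where
$A^\zeta$ exists. The regimes are used only to estimate it.

\begin{lemma}\label{lem:app}
In each regime, $\|V-A\|_{\bar\rho/2}\lesssim T^{-8}$ and
$\|\cR(V)\|_{\bar\rho/2}\le2^{-T^2}$.
\end{lemma}

\begin{proof}
Let $\rho_j=\bar\rho\,(1-\frac{j+1}{4m})$, for $-1\le j\le m$. By
\eqref{eq:loss}, two derivatives cost a factor $\O(T^{48})$ when passing from
$\rho_j$ to $\rho_{j+1}$. In view of \eqref{eq:res},
\[
\cR_0=\cT(V^{(0)}-A)+\frac\eps2\Delta V^{(0)}-g\big(F(V^{(0)})-F(A)\big).
\]
Here and below, the factor $k$ in $\cT$ is compensated by $\cD^{-1}$. Thus
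$\|\cR_0\|_{\rho_0}\le C\eps T^{48}\le T^{-11}$.

Assume that $\|\cR_i\|_{\rho_i}\le2^{-i}T^{-11}$ for $i\le j$. By
Lemma~\ref{lem:gevrey}, for such $i$,
\[
\|H_i\|_{\rho_i}+\eps^{-1}\|\cD K_i\|_{\rho_i}\lesssim T^3\|\cR_i\|_{\rho_i}.
\]
Summing, we find that $V^{(j)}-A$ and $V^{(j+1)}-A$ are $\O(T^{-8})$ in the norm
$\|\cdot\|_{\rho_j}$, uniformly in $j$. By construction, $\eps^{-1}\cD K_j+\cT
H_j=-\cR_j+gF'(A)H_j$, so
\[
\cR_{j+1}=\cT
K_j+\frac\eps2\Delta(H_j+K_j)-g\big(F(V^{(j+1)})-F(V^{(j)})-F'(A)H_j\big).
\]
The algebra property then gives
\[
\|\cR_{j+1}\|_{\rho_{j+1}}\le C\big(\eps
T^{48}+T^{-8}\big)T^3\|\cR_j\|_{\rho_j}\le\frac12\|\cR_j\|_{\rho_j}.
\]
This closes the induction, and $\rho_m\ge\bar\rho/2$.
\end{proof}

\subsection{The exact solutions}

Let $v$ and $\tilde v$ be the solutions to \eqref{eq:v} whose value at $\tau=-T$
is $V^\eps(-T)\in C_0^\infty(\R^n)$, with $\zeta=0$ and $\zeta=\zeta_*$,
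respectively.

\begin{proposition}\label{prop:exact}
The solution $v$ exists on $[-T,2L]$, with values in $H^3\cap\Sigma$. On this
interval, with $A=A^0$,
\begin{equation}\label{eq:close}
\|\langle y\rangle(v-A^\eps)\|_{L^2}\lesssim T^{-5},
\end{equation}
and for $j=1,2$,
\begin{equation}\label{eq:quad}
\begin{aligned}
\|v\|_{L^2}^2&=\sum_{|k|=1}\|A_k\|_{L^2}^2+o(1),\\
\IM\int\frac{y_j}{\langle y_j\rangle}\,\bar v\,\eps\d_jv\,dy&=\cM_j(A)+o(1).
\end{aligned}
\end{equation}
The same holds for $\tilde v$ on $[-T,0]$, with $A=A^{\zeta_*}$. Finally,
\begin{equation}\label{eq:expclose}
\sup_{-T\le\tau\le\tau_1}\|\tilde v(\tau)-v(\tau)\|_\Sigma\le T^Ce^{-\gamma L/8}.
\end{equation}
\end{proposition}

\begin{proof}
For $v$, we use regimes (b) and (c) with $z=0$. For $\tilde v$, we use regime (a)
with $z=1$, and regime (b) with
\[
z=z_*:=\frac{\delta e^{-3\gamma L/8}}{T^{-4}e^{-\gamma L/4}}=\delta
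T^4e^{-\gamma L/8}.
\]
The argument is the same in both cases, so we write it for $v$. Let
$w=v-V^\eps$, and
\[
\|w\|_*=\sum_{|\alpha|\le3}\|(\eps\d_y)^\alpha w\|_{L^2}+\|yw\|_{L^2}.
\]
Since $\eps\le\bar\rho$, the previous lemmas show that $(\eps\d_y)^\alpha V^\eps$
is uniformly bounded for $|\alpha|\le3$. All the profiles are supported in
$\{|y|\le2T\}$, a set of measure $\O(T^4)$, so $\|\cR(V)^\eps\|_*\lesssim
T^32^{-T^2}$. As long as $\|w\|_{L^\infty}\le1$, Moser's inequalities, which are
invariant under dilations, give
$\|F(V^\eps+w)-F(V^\eps)\|_*\lesssim\|w\|_*$. Since
$[\frac\eps2\Delta,y]=\eps\nabla$, energy estimates and Gronwall's lemma yield
\[
\|w\|_*\le e^{CT}2^{-T^2}\le e^{-T}.
\]
As $n\le4$, we have $\|w\|_{L^\infty}\lesssim\eps^{-n/2}\|w\|_*$. By continuity,
$v$ exists and satisfies this bound on the whole interval.

In view of Lemma~\ref{lem:app}, we infer \eqref{eq:close}, as well as
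$\|\eps\d_jv-(\d_{\vartheta_j}A)^\eps\|_{L^2}\lesssim T^{-5}$. Since
$\|A_k\|_{L^2}\lesssim T^2$, we may replace $v$ and $\eps\d_jv$ by these
approximations in \eqref{eq:quad}. The terms involving two different modes are
$\O(\eps\bar\rho^{-1}T^4)$ after one integration by parts, hence \eqref{eq:quad}.

In regime (b), $|\d_zV|_0+|\d_zV|_1\lesssim\bar\rho^{-2}$. The approximate
solutions corresponding to $z=0$ and $z=z_*$ therefore differ by at most
$T^Cz_*$ in $\Sigma$. With the bound on $w$, this proves \eqref{eq:expclose}.
\end{proof}

\section{Application to the scattering operator}\label{sec:scatt}

\subsection{The incoming states}

Formula \eqref{eq:pc} turns $v$ and $\tilde v$ into solutions of \eqref{eq:NLS}
with values in $\Sigma\cap L^\infty$. They extend to global solutions $u$ and
$\tilde u$, whose asymptotic states are denoted by $u_\pm$ and $\tilde u_\pm$.
Recall that for $\phi\in L^2$,
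\begin{equation}\label{eq:free}
\big\|U(t)\phi-(it)^{-n/2}e^{i|x|^2/(2t)}\widehat\phi(x/t)\big\|_{L^2}\to0
\quad\text{as }t\to\pm\infty.
\end{equation}
Comparing with \eqref{eq:pc} as $\tau\to-T$, we find
\begin{equation}\label{eq:in}
\widehat{u_-}(\xi)=e^{-in\pi/4}\mu\,v(-T,-\sqrt\eps\,\xi),
\end{equation}
and similarly for $\tilde u_-$. Set
\[
m_0=\mu^2\eps^{-n/2},\qquad N=T\eps^{-1/2}=T^{31},\qquad M=\|u_-\|_{L^2}^2.
\]
We have $1\le m_0\le T^{120}$. Both Fourier transforms are smooth, and supported
in $\{|\xi|\le2N\}$. Since $A^0(-T)$ is supported within distance $2L$ of the
points $\pm Te_1$, \eqref{eq:close} and \eqref{eq:quad} give
\begin{equation}\label{eq:sizes}
M=(2+o(1))m_0\|\chi\|_{L^2}^2\sim m_0L,\qquad\|\nabla
u_-\|_{L^2}^2=(1+o(1))N^2M.
\end{equation}
Also, $\|xu_-\|_{L^2}^2=m_0\eps^{-1}\|\eps\nabla V^\eps(-T)\|_{L^2}^2\lesssim
\eps^{-1}M$. Therefore, by \eqref{eq:expclose},
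\begin{equation}\label{eq:data}
\|u_-\|_\Sigma\lesssim N\sqrt M\lesssim L^{365},\qquad\|\tilde
u_--u_-\|_\Sigma\le T^Ce^{-\gamma L/8}.
\end{equation}
In particular, $\|\tilde u_-\|_{L^2}^2=(1+o(1))M$ and $\|\nabla\tilde
u_-\|_{L^2}^2=(1+o(1))N^2M$.

\subsection{A monotonicity lemma}

The following variant of the inequality of \cite{LS} is the step of the
construction which depends on the sign of the nonlinearity. Convex space-time
weights of this kind are classical in linear scattering theory; see \cite{DG}.

\begin{lemma}\label{lem:mono}
Let $u\in C(\R;\Sigma)$ solve \eqref{eq:NLS}, with outgoing state $u_+$. For all
$t_*\in\R$, $\ell>0$ and $1\le j\le n$,
\[
\int|\xi_j||\widehat{u_+}|^2d\xi\ge\IM\int\frac{x_j}{\sqrt{x_j^2+\ell^2}}\,(\bar
u\,\d_ju)(t_*,x)\,dx-\frac C\ell\|u\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
For $t\ge t_*$, set $\ell(t)=\ell+(t-t_*)/\ell$, $a=(x_j^2+\ell(t)^2)^{1/2}$, and
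$Q(t)=\int a|u|^2dx$. With $J=\IM(\bar u\,\d_ju)$, the local conservation laws
for mass and momentum give $Q'=\int\d_ta\,|u|^2+\d_ja\,J$, and
\begin{align*}
Q''&=\int\big(\d_t^2a\,|u|^2+2\d_t\d_ja\,J+\d_j^2a\,|\d_ju|^2\big)\\
&\quad+\frac\sigma{\sigma+1}\int\d_j^2a\,|u|^{p+1}-\frac14\int\d_j^4a\,|u|^2.
\end{align*}
Since $a$ is convex in $(t,x_j)$ and $|J|\le|u||\d_ju|$, the first two integrals
are nonnegative. Moreover $|\d_j^4a|\lesssim\ell(t)^{-3}$, whose integral over
$[t_*,\infty[$ is $1/(2\ell)$. As $\d_ta\ge0$, we obtain
\[
Q'(t)\ge\int(\d_ja\,J)(t_*,x)\,dx-\frac C\ell\|u\|_{L^2}^2,\qquad t\ge t_*.
\]
On the other hand, $a\le|x_j|+\ell(t)$. We have $\|u(t)-U(t)u_+\|_{L^2}\to0$,
while $\|xu(t)\|_{L^2}$ and $\|xU(t)u_+\|_{L^2}$ are $\O(t)$. By \eqref{eq:free}
and the Cauchy--Schwarz inequality,
\[
\limsup_{t\to+\infty}\frac{Q(t)}t\le\int|\xi_j||\widehat{u_+}|^2d\xi+\frac1\ell
\|u\|_{L^2}^2.
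\]
The lemma follows by comparing the last two inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

In the variables \eqref{eq:pc},
\[
\IM(\bar u\,\d_{x_j}u)\,dx=m_0N\Big(\frac sT\IM(\bar
v\,\eps\d_jv)-\frac{y_j}T|v|^2\Big)dy.
\]
We apply Lemma~\ref{lem:mono} at a time such that $0\le\tau\le2L$, with
$\ell=1/(\sqrt\eps\,s)$. Then $1/\ell\sim\eps N$ and $s/T=1+o(1)$. By
\eqref{eq:cone} and \eqref{eq:close}, $\int|y||v|^2\lesssim L^2$. Using
\eqref{eq:quad}, we find
\[
\int|\xi_j||\widehat{u_+}|^2d\xi\ge m_0N\big(\cM_j(A^0(\tau))-o(L)\big).
\]
The same holds for $\tilde u_+$, with $A^{\zeta_*}$ and $\tau=0$.

For $u$, we choose $j=1$ and $\tau=2L$. By Lemma~\ref{lem:flux} and
\eqref{eq:sizes}, the right hand side is $(1-o(1))NM$. The Cauchy--Schwarz
inequality gives $\|\d_1u_+\|_{L^2}^2\ge(1-o(1))N^2M$. In view of
\eqref{eq:cons} and \eqref{eq:sizes}, this accounts for almost all the energy, so
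\[
\|\d_2u_+\|_{L^2}^2=o(N^2M),\qquad\int|\xi_2||\widehat{u_+}|^2d\xi=o(NM).
\]
For $\tilde u$, we choose $j=2$ and $\tau=0$. Lemma~\ref{lem:flux} gives
\[
\int|\xi_2||\widehat{\tilde u_+}|^2d\xi\ge cNM,\qquad\text{hence}\quad
\|\d_2\tilde u_+\|_{L^2}^2\ge cN^2M.
\]
This proves \eqref{eq:deflect}. Moreover,
\[
cNM\le\int|\xi_2|\big(|\widehat{\tilde u_+}|^2-|\widehat{u_+}|^2\big)d\xi
\le\|\tilde u_+-u_+\|_{L^2}\big(\|\nabla\tilde u_+\|_{L^2}+\|\nabla
u_+\|_{L^2}\big).
\]
Therefore $\|\tilde u_+-u_+\|_{L^2}\ge c\sqrt M$, and $M\to\infty$. Given $R$
large, let $L$ be the integer part of $R^{1/370}$. The remaining assertions
follow from \eqref{eq:data} and $2N\le R$. \qed

\subsection{Proof of Theorem~\ref{theo:lip}}

The lower bound is contained in Theorem~\ref{theo:main}. Let
$\|u_-\|_\Sigma\le R$, so that $\|u\|_{L^\infty(\R;H^1)}\lesssim R$. Set
$X=L^{4\sigma}(\R\times\R^2)$ if $n=2$, and $X=L^8(\R;L^4(\R^3))$ if $n=3$. We
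claim that $\|u\|_X\lesssim R$.

The interaction Morawetz inequalities bound $\|u\|_{L^4_{t,x}}$ if $n=3$
\cite{CKSTT04}, and $\|u\|_{L^4_tL^8_x}$ if $n=2$ \cite{CGT,PV}, by
$C\|u\|_{L^\infty H^1}$. If $n=3$, we interpolate with $L^\infty_tL^4_x$. If
$n=2$ and $\sigma\ge2$, we interpolate with $L^\infty_tL^{8(\sigma-1)}_x$. If
$n=2$ and $\sigma=1$, the quantity
\[
\|(x+it\nabla)u\|_{L^2}^2+t^2\|u\|_{L^4}^4
\]
is conserved \cite{GV}. Its second term is at most
$C\|u\|_{L^2}^2\|(x+it\nabla)u\|_{L^2}^2$, by the Gagliardo--Nirenberg
inequality. Letting $t\to-\infty$, we see that it is $\O(R^4)$. Thus
$\|u(t)\|_{L^4}^4\lesssim R^4\langle t\rangle^{-2}$, and the claim follows.

Now let $u$ and $\tilde u$ be two such solutions, and let $(q,r)$ be the
admissible pair $(4,4)$ if $n=2$, and $(8/3,4)$ if $n=3$. On any time interval,
\[
\|F(\tilde u)-F(u)\|_{L^{q'}L^{r'}}\lesssim\big(\|u\|_X+\|\tilde
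u\|_X\big)^{2\sigma}\|\tilde u-u\|_{L^qL^r}.
\]
Split $\R$ into $\O(R^C)$ intervals where both norms in $X$ are small. By
Strichartz estimates, $\|\tilde u-u\|_{L^2}$ is multiplied at most by a fixed
constant across each of them. This gives the upper bound. \qed

\section{Some consequences}\label{sec:cons}

In this section, we assume \eqref{eq:np}.

\subsection{The Taylor series}

For $\|\phi\|_\Sigma=1$, the algorithm of \cite{CG} produces an expansion
\[
S(u_-+\eta\phi)=Su_-+\eta\sum_{j\ge0}\eta^jw_j,\qquad
\|w_j\|_{L^2}\le\Lambda^{j+1},
\]
for small real $\eta$ and some $\Lambda>0$. No proof can give a polynomial bound
for $\Lambda$.

\begin{proposition}
For $R$ large, there exist $u_-$ and $\phi$, with $\|u_-\|_\Sigma\le R$ and
$\|\phi\|_\Sigma=1$, for which every such constant satisfies
$\Lambda\ge\frac12\exp(R^{1/400})$.
\end{proposition}

\begin{proof}
In Theorem~\ref{theo:main}, write $\tilde u_-=u_-+\eta_0\phi$, with
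$0<\eta_0\le\exp(-R^{1/400})$. The map $\eta\mapsto S(u_-+\eta\phi)$ is analytic
on $\R$, so it equals the sum of the series in $L^2$ for $|\eta|<1/\Lambda$. If
$\eta_0\Lambda<1/2$, we get $\|S\tilde u_--Su_-\|_{L^2}<1$, a contradiction.
\end{proof}

\begin{remark}
This is a statement on the size of the coefficients. It does not locate the
complex singularities of $S$, and we do not prove that the radius of convergence
itself is exponentially small.
\end{remark}

\subsection{Data with small mass}

In the $L^2$-supercritical case, the instability occurs at any prescribed mass,
for perturbations which tend to zero in every Sobolev space.

\begin{proposition}
Let $(n,p)\ne(2,3)$ and $\eta>0$. There exist sequences $(\phi_m)$ and
$(\tilde\phi_m)$ of Schwartz functions, with $\|\phi_m\|_{L^2}=\eta$, such that
$\tilde\phi_m-\phi_m\to0$ in $H^k$ for every $k$, and
$\|S\tilde\phi_m-S\phi_m\|_{L^2}\ge c\eta$.
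\end{proposition}

\begin{proof}
The operator $S$ commutes with the dilations $\phi\mapsto
h^{-1/\sigma}\phi(\cdot/h)$. They multiply the $L^2$ norm by $h^{n/2-1/\sigma}$,
and the exponent is positive. Apply to $u_-$ and $\tilde u_-$ the dilation which
gives $u_-$ the norm $\eta$. Then $R^{-C}\le h\le1$ for $R$ large. In view of the
support of the Fourier transforms, the difference has $H^k$ norm
$\O\big((R/h)^k\exp(-R^{1/400})\big)$. We let $R\to\infty$.
\end{proof}

\subsection{Conserved quantities and integrability}

The integrability which stems from scattering theory rests on the fact that
$|\widehat{W_+^{-1}\phi}|^2$ is invariant under the flow. One of the simplest
first integrals obtained in this way is
\[
{\mathcal I}(\phi)=\frac12\|\d_2W_+^{-1}\phi\|_{L^2}^2.
\]
It satisfies $0\le{\mathcal I}\le{\mathcal E}$, where ${\mathcal E}$ is the
energy. Unlike the mass, the momentum and the energy, it cannot be evaluated even
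roughly from a polynomially accurate knowledge of the state.

\begin{proposition}
For $R$ large, there exist $\phi\ne0$ and $\tilde\phi$ in the ball of radius $R$
of $\Sigma$, such that
\[
\|\tilde\phi-\phi\|_\Sigma\le\exp\big(-R^{1/400}\big),\qquad{\mathcal
I}(\tilde\phi)-{\mathcal I}(\phi)\ge c\,{\mathcal E}(\phi).
\]
\end{proposition}

\begin{proof}
Take $\phi=u(t_0)$ and $\tilde\phi=\tilde u(t_0)$, where $t_0=-2/T$, that is,
$\tau=-T/2$. By conservation of energy, \eqref{eq:pc} and \eqref{eq:close},
$\|\phi\|_\Sigma\lesssim N\sqrt M$. The bound on $\tilde\phi-\phi$ follows from
\eqref{eq:expclose}. We have $W_+^{-1}\phi=U(t_0)u_+$,
$W_+^{-1}\tilde\phi=U(t_0)\tilde u_+$ and ${\mathcal E}(\phi)=\frac12\|\nabla
u_-\|_{L^2}^2$, so the last inequality follows from \eqref{eq:deflect}.
\end{proof}

This notion of integrability is thus compatible with exponential sensitivity to
the data. Several questions remain. We have not tried to optimize the exponent
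$1/400$, and the true growth of $\log\Lip(R)$ is unknown. Our resonance needs two
space dimensions, so the one-dimensional equation is not covered. Neither are the
Hartree, wave and Klein--Gordon equations of \cite{CG}.

\begin{thebibliography}{99}

\bibitem{BZ} J.~C. Baez and Z.~Zhou, \emph{Scattering and complete integrability
in the massive $\varphi^4$ theory}, J. Funct. Anal. \textbf{94} (1990).

\bibitem{Carles} R.~Carles, \emph{Geometric optics and instability for
semi-classical Schr\"odinger equations}, Arch. Ration. Mech. Anal. \textbf{183}
(2007).

\bibitem{CDS} R.~Carles, E.~Dumas and C.~Sparber, \emph{Multiphase weakly
nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal.
\textbf{42} (2010).

\bibitem{CG} R.~Carles and I.~Gallagher, \emph{Analyticity of the scattering
operator for semilinear dispersive equations}, Comm. Math. Phys. \textbf{286}
(2009); arXiv:0801.3774.

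\bibitem{Chen} X.~Chen, \emph{Infinite cascades for the defocusing cubic
nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{CCT} M.~Christ, J.~Colliander and T.~Tao, \emph{Ill-posedness for
nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{CGT} J.~Colliander, M.~Grillakis and N.~Tzirakis, \emph{Tensor products
and correlation estimates with applications to nonlinear Schr\"odinger
equations}, Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem{CKSTT04} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao,
\emph{Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004).

\bibitem{CKSTT08} \bysame, \emph{Global well-posedness and scattering for the
energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math.
\textbf{167} (2008).

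\bibitem{CKSTT10} \bysame, \emph{Transfer of energy to high frequencies in the
cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. \textbf{181}
(2010).

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Scattering theory of
classical and quantum $N$-particle systems}, Springer, 1997.

\bibitem{FW} Y.~Feng and Y.~Wu, \emph{Temporal error growth of Strang splitting
method for the periodic cubic NLS}, arXiv:2609.15912.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{On a class of nonlinear Schr\"odinger
equations. II. Scattering theory, general case}, J. Funct. Anal. \textbf{32}
(1979).

\bibitem{Grenier} E.~Grenier, \emph{On the nonlinear instability of Euler and
Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{Lebeau} G.~Lebeau, \emph{Non linear optic and supercritical wave
equation}, Bull. Soc. Roy. Sci. Li\`ege \textbf{70} (2001).

\bibitem{LS} J.~E. Lin and W.~A. Strauss, \emph{Decay and scattering of solutions
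of a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978).

\bibitem{LT} Y.~Lu and B.~Texier, \emph{A stability criterion for high-frequency
oscillations}, M\'em. Soc. Math. Fr. \textbf{142} (2015).

\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and
applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Reed} M.~Reed, \emph{Abstract non-linear wave equations}, Lecture Notes
in Math., vol. 507, Springer, 1976.

\bibitem{RV} E.~Ryckman and M.~Visan, \emph{Global well-posedness and scattering
for the defocusing energy-critical nonlinear Schr\"odinger equation in
$\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007).

\bibitem{Thomann} L.~Thomann, \emph{Instabilities for supercritical Schr\"odinger
equations in analytic manifolds}, J. Differential Equations \textbf{245} (2008).

\bibitem{YP} A.~Yariv and D.~M. Pepper, \emph{Amplified reflection, phase
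conjugation, and oscillation in degenerate four-wave mixing}, Opt. Lett.
\textbf{1} (1977).

\end{thebibliography}

\end{document}
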